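\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{prf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}
\newcommand\od{\mathrm{d}}
\newcommand\p{\partial}
\newcommand\ep{\epsilon}
\newcommand\al{\alpha}
\newcommand\vp{\varphi}
\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\tA{\tilde{\mathcal{A}}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\tV{\tilde{\mathcal{V}}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
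\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{A Quantization of the Extended Kadomtsev--Petviashvili Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Zhou found bi-Hamiltonian structures for a two-component extension of the
Kadomtsev--Petviashvili (KP) hierarchy. We show that their system is the classical
limit of a quantum integrable one. For any number of finite marked points, we deform
each Poisson structure $\cP_2-\lambda\cP_1$ to a vertex algebra, and we give residue
formulae for commuting quantum deformations of all the Hamiltonians. The construction
uses Dunkl operators and the trace of the spherical Cherednik algebra, continued to
complex rank.
\end{abstract}

\section{Introduction}

The KP hierarchy describes the isospectral deformations of a pseudo-differential
operator $P=\p+u_1\p^{-1}+\cdots$. Following Szablikowski and B{\l}aszak \cite{SB},
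Wu and Zhou \cite{WZ} coupled $P$ to a second operator
\[
\hat P=(\p-\vp)^{-1}\rho+\sum_{i\ge0}\hat u_i(\p-\vp)^i ,
\]
which is attached to a finite marked point $\vp$. The operators $(P^n)_+$ and
$-(\hat P^n)_-$ generate the flows of the extended KP hierarchy. The main theorem of
\cite{WZ} gives, for each integer $m\ge1$, a Poisson pencil $\cP_2-\lambda\cP_1$ on
the pairs $(P^m,\hat P)$. The flows are Hamiltonian for this pencil, with Hamiltonians
\begin{equation}\label{H}
\frac mn\int\res P^n\,\od x,\qquad \frac1n\int\res\hat P^n\,\od x,\qquad n=1,2,3,\dots.
\end{equation}
Bilinear equations, additional symmetries and a formulation with two derivations were
obtained later \cite{LW,GHW,FGW}. All these results are classical.

Quantization of a second Hamiltonian structure asks for a vertex algebra deforming the
bracket, together with corrections to the Hamiltonians that keep them commuting. For
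the Drinfeld--Sokolov hierarchies their existence was proved by Feigin and Frenkel
\cite{FF}. Explicit formulae are known for the $q$-deformed algebras \cite{FKSW,FJM}
and for the Virasoro algebra \cite{Zh}. A quantum KP hierarchy was constructed by Yu
and Wu \cite{YW} for a special value of the deformation parameter. Buryak and Rossi
\cite{BR} quantize hierarchies with finitely many fields with respect to a constant
bracket. As far as we know, no quantization of the bracket of \cite{WZ}, or of the
second family in \eqref{H}, has appeared.

We construct such a quantization for every $m$ and for any number $N$ of operators of
the type $\hat P$ (Theorem~\ref{main}). It holds to all orders in the dispersion
parameter $\ep$. Each order is polynomial in the quantum parameter $\nu$, so $\nu$ may
be given any complex value. The construction applies to $\cP_2-\lambda\cP_1$ for every
$\lambda\in\C$, but not to $\cP_1$ alone. For $N=1$ the limit $\nu\to0$ returns the
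pencil and the flows of \cite{WZ}. The case $N=0$ is the quantum KP hierarchy; our
claim of novelty concerns $N\ge1$.

The method is as follows. We pass to the inverse operators $L=(P^{-m},\hat P^{-1})$,
whose symbols are holomorphic at the marked points. A product
$L(x_1,z_1)\cdots L(x_k,z_k)$ is read as an element of the spherical Cherednik algebra
of the symmetric group $S_k$, and its trace is a quantum $k$-th power of $L$. We prove
that this power can be continued to every complex rank $k\ne0$. The ranks $-n/m$ and
$-n$ then give the two families \eqref{H}.

Several ideas come from earlier work. Proch\'azka \cite{Pr} observed that products of
Miura operators produce Calogero operators. Gaiotto, Rap\v{c}\'ak and Zhou
\cite{GR,GRZ} developed this into a correspondence between $W_\infty$ and spherical
Cherednik algebras, and our map $\Theta$ is a version of their meromorphic coproduct.
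Interpolation of these algebras in the rank is studied in \cite{EKR}. Hamiltonians
given by contour integrals, with commutators that are total derivatives in the spectral
parameters, appear for affine Gaudin models in \cite{LVY}.

Section~2 sets up the classical system. The vertex algebra is constructed in Section~3
and the Hamiltonians in Section~4. The last section lists what remains open.

\section{The extended KP hierarchy}

\subsection{Preliminary notations}

Let $\ep$ be a formal parameter counting $x$-derivatives; it takes the place of the
grading used in \cite{WZ}. We identify $\sum f_i(\ep\p)^i$ with its symbol
$\sum f_iz^i$, so that the product becomes
\[
A\star B=\sum_{r\ge0}\frac{\ep^r}{r!}\,\p_z^rA\,\p_x^rB .
\]
The same notation is used for several pairs of variables $(x_i,z_i)$.

Fix $m\ge1$ and $N\ge0$, and let $A=(A_0,\dots,A_N)$, where
\begin{align*}
A_0&=P^{\star m}=z^m+\sum_{i\le m-1}v_iz^i,\\
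A_\al&=\hat P_\al=(z-\vp_\al)^{\star(-1)}\star\rho_\al
+\sum_{i\ge0}\hat u_{\al,i}(z-\vp_\al)^{\star i},\qquad 1\le\al\le N .
\end{align*}
Let $\tA$ be the algebra of differential polynomials in
$v_i,\vp_\al,\rho_\al,\hat u_{\al,i}$, with $\rho_\al$ and $\vp_\al-\vp_\beta$
($\al\ne\beta$) inverted. Let $\cA$ be its quotient by the constraint $v_{m-1}=0$.

We consider tuples $X=(X_0,\dots,X_N)$ with $X_0\in\tA((z^{-1}))[[\ep]]$ and
$X_\al\in\tA((z-\vp_\al))[[\ep]]$, multiplied componentwise. The subscripts $\pm$ refer
to the powers of $z$ and of $z-\vp_\al$ respectively, $\res_\al$ is the coefficient of
the power $-1$, and $\res=\sum_{\al=0}^N\res_\al$. Put
\[
\cC(X)_0=-\sum_{\beta\ge0}(X_\beta)_-,\qquad
\cC(X)_\al=(X_0)_++(X_\al)_+-\sum_{\beta\ne0,\al}(X_\beta)_- ,
\]
and
\begin{equation}\label{adler}
\cP_A(X)=\cC(A\star X)\star A-A\star\cC(X\star A).
\end{equation}
A local functional $H$ has gradient $X$ if $\delta H=\int\res(X\star\delta A)\,\od x$.
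We denote by $\{f,H\}$ the derivative of $f\in\tA[[\ep]]$ along the vector field
$\ep^{-1}\cP_A(X)$. For $N=1$, formula \eqref{adler} is the quadratic $R$-matrix tensor
of \cite{WZ}. For general $N$ its Poisson property follows from
Proposition~\ref{unreduced} below.

The gauge transformation $\delta A=\ep^{-1}[A,\chi(x)]_\star$ shifts $v_{m-1}$ by
$m\chi'$. Hence every element of $\cA[[\ep]]$ has a unique gauge invariant extension to
$\tA[[\ep]]$. Taking brackets of these extensions defines the reduced bracket
$\{\,,\}_2$ on $\cA[[\ep]]$. For $N=1$ this is the structure $\cP_2$ of \cite{WZ}.
Indeed, the Dirac term there is built from $\res[X,A]_\star$, which vanishes for the
gradient of an invariant functional. Replacing $A$ by $A-\lambda$ in the reduced tensor
gives the pencil $\cP_2-\lambda\cP_1$.

The Hamiltonians are
\begin{equation}\label{Hcl}
H_{0,n}=\frac mn\int\res_0P^{\star n}\,\od x,\qquad
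H_{\al,n}=\frac1n\int\res_\al\hat P_\al^{\star n}\,\od x .
\end{equation}
Their gradients have the single nonzero components $P^{\star(n-m)}$ and
$\hat P_\al^{\star(n-1)}$. By \eqref{adler} they generate the extended KP flows
\begin{equation}\label{flows}
\ep\frac{\p A}{\p t_{0,n}}=[(P^{\star n})_+,A]_\star,\qquad
\ep\frac{\p A}{\p t_{\al,n}}=-[(\hat P_\al^{\star n})_-,A]_\star .
\end{equation}

\begin{dfn}\rm
A \emph{quantization} of a bracket on $\cA[[\ep]]$ is a $\C[\nu][[\ep]]$-bilinear
operation $Y(g,t)f=\sum_n g_{(n)}f\;t^{-n-1}$ on $\cA[\nu][[\ep]]$ with the following
properties. Modulo every power of $\ep$ it is a vertex algebra \cite{Kac}, with vacuum
$1$ and translation operator $\p$. At $\nu=0$ it equals $(e^{t\p}g)f$. For $n\ge0$,
\begin{equation}\label{limit}
g_{(n)}f=-\nu\ep^2\Bigl\{f,\int x^ng\,\od x\Bigr\}\Big|_{x=0}+O(\nu^2).
\end{equation}
The same definition applies to $\tA$.
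\end{dfn}

The quantum local functionals are the classes $\int g$ modulo the image of $\p$. Their
commutator is $[\int g,\int f]=\int g_{(0)}f$.

\subsection{The inverse Lax operators}

Let $L=A^{\star(-1)}$. The symbol $(z-\vp_\al)\star A_\al$ is a Taylor series with
constant term $\rho_\al+O(\ep)$, so its $\star$-inverse is a Taylor series too. It
follows that
\begin{equation}\label{L}
L_0=z^{-m}\Bigl(1+\sum_{i\ge1}w_{0,i}z^{-i}\Bigr),\qquad
L_\al=\sum_{i\ge1}w_{\al,i}(z-q_\al)^i,
\end{equation}
where $q_\al=\vp_\al+O(\ep)$ and $w_{\al,1}=\rho_\al^{-1}+O(\ep)$. Modulo $\ep$ this is
the ordinary inversion of series. Thus $w_{\al,i}$ and $q_\al$ are related to the old
variables by an invertible Miura-type transformation. From now on we take them as the
generators of $\tA$. The constraint reads $J=0$, where $J=w_{0,1}=-v_{m-1}$.

A functional with gradient $X$ with respect to $A$ has gradient $X'=-A\star X\star A$
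with respect to $L$. Moreover $-L\star\cP_A(X)\star L=-\cP_L(X')$. So in the new
variables the Poisson tensor is $-\cP_L$.

\section{Quantization of the Hamiltonian structure}

\subsection{Dunkl operators and cluster families}

Write $x_{ij}=x_i-x_j$ and $z_{ij}=z_i-z_j$, and let $s_{ij}\in S_k$ be the
transpositions. The Dunkl operators \cite{Du}
\[
y_i=\ep\Bigl(\p_{x_i}-\nu\sum_{j\ne i}x_{ij}^{-1}s_{ij}\Bigr),\qquad 1\le i\le k,
\]
commute with each other, and
\begin{equation}\label{rel}
[y_i,x_j]=-\ep\nu s_{ij}\quad(i\ne j),\qquad
[y_i,x_i]=\ep+\ep\nu\sum_{j\ne i}s_{ij}.
\end{equation}
For a polynomial $U=\sum_bU_b(x)z^b$ put $\Op U=\sum_bU_b(x)y^b$. On symmetric functions
$\Op U$ acts as a differential operator. Its symbol is
\[
\sigma_kU=\sum_bU_b(x)\,Y^b\cdot1,\qquad
Y_i=z_i+\ep\Bigl(\p_{x_i}-\nu\sum_{j\ne i}x_{ij}^{-1}s_{ij}\Bigr),
\]
where $s_{ij}$ now exchanges the pairs $(x_i,z_i)$ and $(x_j,z_j)$. The $Y_i$ commute.
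The map $\sigma_k$ commutes with $S_k$ and with functions of $x$, and
$\sigma_k=1+O(\nu\ep)$.

Let $e$ be the symmetrizer of $S_k$. For symmetric polynomials $U$ and $V$, the
relations \eqref{rel} give $\Op U\Op V\,e=\Op(U\circ V)\,e$ for a symmetric polynomial
$U\circ V$. Equivalently,
\begin{equation}\label{circ}
U\circ V=\sigma_k^{-1}(\sigma_kU\star\sigma_kV).
\end{equation}
This is the product of the spherical Cherednik algebra. We need to apply it to
holomorphic functions, and to control its dependence on $k$.

\begin{dfn}\rm
An \emph{$r$-body operator} is a power series in $\ep$ whose coefficients are finite
sums of terms $c\,\p_z^\gamma\pi$. Here $\pi$ permutes $z_1,\dots,z_r$, and $c$ is a
polynomial in $\nu,x_i,x_{ij}^{-1},z_{ij}^{-1}$. Two properties are required.
\begin{itemize}
\item[(a)] For every open set $\Sigma\subset\C$, it preserves holomorphy in
$z\in\Sigma^r$.
\item[(b)] If $U=O(z_i^\mu)$ as $z_i\to\infty$ for each $i$, then the image of $U$ is
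$O(z_i^{\mu-1})$ for each $i$.
\end{itemize}
A \emph{cluster family} is a sequence $D_k=\sum_{I\subset\{1,\dots,k\}}d_I$, where $d_I$
is an $S_{|I|}$-equivariant $|I|$-body operator $d_{|I|}$ acting on the variables indexed
by $I$, and $d_r\to0$ $\ep$-adically. Families $D_{k_1,\dots,k_n}$ with several groups of
variables and components $d_{r_1,\dots,r_n}$ are defined in the same way.
\end{dfn}

The product $d_Id'_{I'}$ is an $|I\cup I'|$-body operator. Hence cluster families are
closed under composition, and a cluster family equal to $1$ modulo $\ep$ has a cluster
inverse. The components $d_r$ are recovered from the $D_k$ by inclusion--exclusion.

Identities between these operations, and the absence of poles, need only be checked on
polynomials. Indeed, fix an order in $\ep$ and clear the denominators $x_{ij}$ and
$z_{ij}$. Each Taylor coefficient of the result then depends on finitely many Taylor
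coefficients of the arguments at finitely many points. These can be matched by
polynomials with the same symmetry.

\begin{lem}\label{sigma}
The maps $\sigma_k$ form a cluster family.
\end{lem}
\begin{prf}
We have
\[
\sigma_kU=\frac1{(2\pi\sqrt{-1})^k}\oint U(x,\zeta)\,
(\zeta_1-Y_1)^{-1}\cdots(\zeta_k-Y_k)^{-1}\cdot1\;\od\zeta ,
\]
where each contour encloses all the $z_j$. Expand the resolvents in $\ep$. A term of
order $\ep^n$ is a word with $n$ letters $\p_{x_i}$ or $-\nu x_{ij}^{-1}s_{ij}$, and each
letter of the $i$-th resolvent stands between two factors $(\zeta_i-z_i)^{-1}$. Let $d_I$
be the sum of the terms whose letters contain exactly the indices in $I$. It acts only on
the variables indexed by $I$, does not depend on $k$, and is $O(\ep^{|I|/2})$. Its
equivariance follows from that of the $\sigma_k$ by inclusion--exclusion.

Move all transpositions to the right. The integral over $\zeta_j$ becomes a divided
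difference in the $j$-th argument of $U$, with nodes among $z_1,\dots,z_k$. This proves
(a). For distinct $z_j$, each term expands into derivatives of $U$ at points
$(z_{j_1},\dots,z_{j_k})$, with coefficients polynomial in $x_{ij}^{-1}$ and
$z_{ij}^{-1}$.

We claim that the terms in which $(j_1,\dots,j_k)$ is not a permutation cancel. Let $z^0$
have distinct coordinates, and let $p_0,\dots,p_n$ be symmetric polynomials in $z$
vanishing at $z^0$. They commute with the $Y_i$, and $p_j(Y)=p_j(z)+O(\ep)$. Hence
\[
\sigma_k(p_0\cdots p_nU)=p_0(Y)\cdots p_n(Y)\,\sigma_kU
\]
vanishes at $z^0$ modulo $\ep^{n+1}$. Such products $p_0\cdots p_n$ generate the ideal of
polynomials vanishing to order $n+1$ on the orbit $S_kz^0$. So only jets on this orbit
contribute, which proves the claim for $\sigma_k$. It follows for $d_I$ by
inclusion--exclusion.

For (b), take $i\in I$ and the leftmost letter containing the index $i$. Suppose it lies
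in the $j$-th resolvent. After the transpositions are moved, one of its two neighbouring
factors is $(\zeta_j-z_i)^{-1}$. So the $j$-th divided difference has at least two nodes,
counted with multiplicity, and one of them is $z_i$. Every resulting term therefore
contains a factor $z_{ij'}^{-1}$ or a derivative in an argument equal to $z_i$. In the
surviving terms $z_i$ occupies only one argument of $U$, and (b) follows.
\end{prf}

Split $k=k_1+\dots+k_n$ variables into $n$ groups, and define
\begin{equation}\label{Theta}
\Theta_{k_1,\dots,k_n}=(\sigma_{k_1}\otimes\cdots\otimes\sigma_{k_n})^{-1}\sigma_k .
\end{equation}
By Lemma~\ref{sigma} this is a cluster family. We denote its components by
$\theta_{r_1,\dots,r_n}$.

\begin{lem}\label{regular}
The operators $\Theta$ and $\theta$ create no pole at $x_i=x_j$ when $i$ and $j$ lie in
the same group.
\end{lem}
\begin{prf}
Let $y_i'$ be the Dunkl operators of the separate groups. Let $\mathcal R$ be the ring of
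polynomials in $x,\nu,\ep$ with the differences between distinct groups inverted. We must
show that $y^be\in\sum_c\mathcal R\,y'^{\,c}e$. We have
\[
y_iy^be=y_i'y^be-\ep\nu\sum_jx_{ij}^{-1}y^{s_{ij}b}e ,
\]
where $j$ runs over the other groups. For $g\in\mathcal R$, the commutator $[y_i',g]$ is
an $\mathcal R$-linear combination of permutations preserving the groups. The assertion
follows by induction on $|b|$.
\end{prf}

\subsection{Operator products}

Let $\Sigma\subset\C$ be open, and let $\cO$ be the Fr\'echet space of holomorphic
functions $L(x,z)$ on $\C\times\Sigma$. An \emph{observable} is a germ of a holomorphic
function on $\cO$ that depends only on finitely many of the functions
$\p_x^aL(0,\cdot)$. Write $f(t)$ for the value of $f$ on $L(x+t,z)$, and $\p f$ for its
$t$-derivative at $t=0$.

The $r$-th differential $f^{(r)}(t)$ is a continuous symmetric multilinear form. We regard
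it as a linear functional on holomorphic functions of $r$ points $(x_i,z_i)$. It involves
only a finite jet at $x_1=\dots=x_r=t$. Put $L^{\otimes r}=\prod_iL(x_i,z_i)$ and define
\begin{equation}\label{ope}
f_1(t_1)*\cdots*f_n(t_n)=\sum_{r_1,\dots,r_n\ge0}
\Bigl\la\bigotimes_{j=1}^n\frac{f_j^{(r_j)}(t_j)}{r_j!},\;
\theta_{r_1,\dots,r_n}L^{\otimes(r_1+\dots+r_n)}\Bigr\ra .
\end{equation}
The pairing is well defined by Lemma~\ref{regular}. At each order in $\ep$ the sum is
finite. It is meromorphic for small $t_j$, with poles only at $t_i=t_j$, and it is
unchanged when the factors are permuted.

\begin{lem}\label{vertex}
The Laurent expansion $Y(g,t)f=g(t)*f(0)$ defines a vertex algebra structure on
observables modulo every power of $\ep$.
\end{lem}
\begin{prf}
The vacuum axiom follows from $\Theta_{k,0}=\Theta_{0,k}=1$. Translation covariance holds
because the coefficients of $\theta$ depend only on differences of the $x_i$. For locality
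we show that $Y(f_1,t_1)Y(f_2,t_2)f_3$ is the expansion of $f_1(t_1)*f_2(t_2)*f_3(0)$ in
the region $|t_1|>|t_2|$.

At a given $L$, each coefficient of this identity involves finitely many differentials of
the $f_j$. So we may assume that $f_j=\la\mathbf f_j,L^{\otimes k_j}\ra$ is a homogeneous
polynomial, with $\mathbf f_j$ symmetric. Summing over subsets turns \eqref{ope} into
\begin{equation}\label{poly}
\bigl\la\mathbf f_1(t_1)\otimes\cdots\otimes\mathbf f_n(t_n),\;
\Theta_{k_1,\dots,k_n}L^{\otimes k}\bigr\ra .
\end{equation}
The identity now follows from
$\Theta_{k_1,k_2,k_3}=(1\otimes\Theta_{k_2,k_3})\Theta_{k_1,k_2+k_3}$, which is immediate
from \eqref{Theta}. Modulo a given power of $\ep$, the order of the pole at $t_1=t_2$ is
bounded in terms of $f_1$ and $f_2$ alone. Together with the symmetry of \eqref{ope}, this
gives locality.
\end{prf}

Now let $\Sigma$ be the disjoint union of a domain $|z|>R$ and $N$ discs. Let
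$\cM\subset\cO$ be the affine subspace $L=z^{-m}+O(z^{-m-1})$. We work near a point of
$\cM$ for which $L(0,\cdot)$ has a simple zero $q_\al$ in the $\al$-th disc. Through
\eqref{L}, the algebra $\tA$ embeds into the restrictions of observables to $\cM$.

\begin{prp}\label{unreduced}
Formula \eqref{ope} makes $\tV=\tA[\nu][[\ep]]$ a quantization of the bracket
\eqref{adler}.
\end{prp}
\begin{prf}
By property (b), for $L\in\cM$ the function $\theta L^{\otimes r}$ is tangent to $\cM$ in
each variable. So the restriction of \eqref{ope} to $\cM$ depends only on the restrictions
of the factors.

Next we check that $\tV$ is closed. The differentials of $f\in\tA$ are $\tA$-linear
combinations of Taylor coefficients at points of $\{\infty,q_1,\dots,q_N\}^r$. Use the
local coordinates $1/z$ and $z-q_\al$ there. If $z_i$ and $z_j$ are near different marked
points, $z_{ij}^{-1}$ is a power series with coefficients in $\tA$. If they are near the
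same point, its denominator is the difference of their local coordinates. Exact division
of a power series by such a difference is a linear operation in each degree. Hence the
Laurent coefficients of $g(t)*f(0)$ lie in $\tV$.

It remains to prove \eqref{limit}. At $\nu=0$ we have $\Theta=1$. To first order in $\nu$
only $\theta_{1,1}=\sigma_2-1$ contributes. Let $\star_1$ be the product in the variables
$(x_1,z_1)$, and put
\[
\omega=\ep\,z_{12}^{-1}\star_1x_{12}^{-1}=(z_{12}+\ep\p_{x_1})^{-1}\ep\,x_{12}^{-1}.
\]
Then $(z_1+\ep\p_{x_1})\omega=z_2\omega+\ep x_{12}^{-1}$ and
$(z_2+\ep\p_{x_2})\omega=z_1\omega-\ep x_{12}^{-1}$. Induction on the degree in $z$ gives
$\sigma_2U=U+\nu(U|_{z_1\leftrightarrow z_2}\,\omega-U\star\omega)+O(\nu^2)$. Thus
\begin{equation}\label{first}
\theta_{1,1}L^{\otimes2}
=\nu\bigl(L(x_1,z_2)\star_1\omega\star_1L(x_2,z_1)-L^{\otimes2}\star\omega\bigr)+O(\nu^2).
\end{equation}
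Compute $\res_{z_1}$ on counterclockwise circles, with $z_2$ nearer to its marked point
than the circles are. Then $\res_{z_1}B(z_1)/z_{12}=\cC(B)(z_2)$. The functional
$T=\Res_{x_1=x_2}\res_{z_1}$ is a trace for $\star_1$. For $B$ regular in $x_1$, it
therefore satisfies
\[
T(B\star_1\omega)=\ep\,T(x_{12}^{-1}B\,z_{12}^{-1})
=\ep\res_{z_1}\frac{B|_{x_1=x_2}}{z_{12}} .
\]
Apply this to the two terms of \eqref{first}, using cyclicity in the first. We get
\[
T\bigl(X\star_1\theta_{1,1}L^{\otimes2}\bigr)
=\nu\ep\bigl(\cC(L\star X)\star L-L\star\cC(X\star L)\bigr)+O(\nu^2).
\]
Take for $X$ the gradient of $\int x^ng\,\od x$ with respect to $L$. Modulo $\nu^2$,
$g_{(n)}f$ is then the derivative of $f$ along $\nu\ep\,\cP_L(X)$. The Poisson tensor is
$-\cP_L$, so this is \eqref{limit}.
\end{prf}

\subsection{Reduction by gauge transformations}

For a polynomial $\chi(x)$ put
\[
\Gamma_\chi U=\ep^{-1}\sigma_k^{-1}\Bigl[\sigma_kU,\sum_i\chi(x_i)\Bigr]_\star .
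\]
The commutator is a sum of one-body operators, so $\Gamma_\chi$ is a cluster family. It
creates no poles, because $\ep\Op(\Gamma_\chi U)e=[\Op U,\sum_i\chi(x_i)]e$ can be computed
from \eqref{rel}. Denote its components by $\gamma_r$, and set
\[
G_\chi f=\sum_r\frac1{r!}\la f^{(r)},\gamma_rL^{\otimes r}\ra .
\]
As in Proposition~\ref{unreduced}, $G_\chi$ acts on $\tV$. At $\nu=0$ it is the classical
gauge transformation.

The $\Gamma_\chi$ commute with each other, and
$\Theta_{k,l}\Gamma_\chi=(\Gamma_\chi\otimes1+1\otimes\Gamma_\chi)\Theta_{k,l}$. Reducing
to polynomial observables as in Lemma~\ref{vertex}, we find that the $G_\chi$ commute and
that
\begin{equation}\label{leibniz}
G_\chi\bigl(g(t)*f(0)\bigr)=(G_{\chi(\cdot+t)}g)(t)*f(0)+g(t)*(G_\chi f)(0).
\end{equation}
Hence their common kernel $\cV$ is a vertex subalgebra of $\tV$.

\begin{prp}\label{reduced}
Restriction to $J=0$ is a bijection $\cV\to\cA[\nu][[\ep]]$, which makes $\cV$ a
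quantization of $\{\,,\}_2$. Moreover $\cV\cap\p\tV=\p\cV$.
\end{prp}
\begin{prf}
Write $G_n=G_{x^n}$, so that $G_0=0$. Modulo $\ep$, $G_n$ is the derivation
$\delta L=nx^{n-1}\p_zL$. Take as generators of $\tA$ the field $J$ and the quantities
$w_{\al,i},q_\al$ computed from $L(x,z+J/m)$. In these generators
\[
G_n\equiv-m\,n!\,\frac{\p}{\p J^{(n-1)}}\pmod\ep,\qquad n\ge1.
\]
The lowest coefficient in $\ep$ of an element of $\cV$ is thus independent of the jets of
$J$. This proves injectivity.

The coefficient of $\ep^r$ in $\Gamma_{x^n}$ is homogeneous of degree $n-1-r$ in $x$. So,
for given $f$ and $r$, we have $G_nf=O(\ep^{r+1})$ for large $n$. Suppose that
$G_nf=\ep^rg_n+O(\ep^{r+1})$ for all $n$. Since the $G_n$ commute,
$G_ng_{n'}\equiv G_{n'}g_n$ modulo $\ep$. By the polynomial Poincar\'e lemma there is a
$g$, vanishing at $J=0$, with $G_ng\equiv g_n$ for all $n$. Replace $f$ by $f-\ep^rg$ and
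continue. This proves surjectivity. At $\nu=0$ the elements of $\cV$ are the classical
invariant extensions, so \eqref{limit} holds with $\{\,,\}_2$.

Finally, \eqref{leibniz} with $f=1$ gives $G_n\p=\p G_n+nG_{n-1}$. If $\p g\in\cV$,
descending induction on $n$ shows that $G_ng=0$ modulo any power of $\ep$.
\end{prf}

\section{Hamiltonians for the quantum extended KP hierarchy}

\subsection{The trace in complex rank}

Let $\bar x$ and $\bar z$ be the means of the $x_i$ and of the $z_i$. Put
$\xi_i=x_i-\bar x$ and $\eta_i=z_i-\bar z$. By \eqref{rel}, the algebra \eqref{circ} is a
tensor product of two factors. The first consists of the polynomials in $\bar x,\bar z$,
with the $\star$-product for the parameter $\ep/k$. The second is the algebra
$\mathsf B_k$ of symmetric polynomials in $\xi,\eta$.

For $\ep=1$, $\mathsf B_k$ is the spherical rational Cherednik algebra of type $A_{k-1}$
with parameter $c=-\nu$. We use the following result of Berest, Etingof and Ginzburg
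\cite[Section~1]{BEG}: \emph{if $c=r/k$, where $r$ is a positive integer coprime to $k$,
then this algebra has a nonzero finite-dimensional module.}

Let $\Lambda=\bigoplus_d\Lambda_d$ be the polynomial ring in variables $p_{ab}$ of degree
$a+b\ge2$. Put $p_{00}=s$ and $p_{10}=p_{01}=0$. For $h=\sum h_{ab}\xi^a\eta^b$ write
$p_h=\sum h_{ab}p_{ab}$. The substitution
\[
\pi_k:\quad s\mapsto k,\qquad p_{ab}\mapsto\sum_i\xi_i^a\eta_i^b
\]
maps $\Lambda[s^{\pm1},\nu,\ep]$ onto $\mathsf B_k$, since power sums generate the
symmetric polynomials. Put $\{h,g\}=h_\eta g_\xi-h_\xi g_\eta$, and use the same bracket
for functions of $(x,z)$. Define a biderivation of $\Lambda[s^{\pm1}]$ by
\begin{equation}\label{pb}
\{p_h,p_g\}=p_{\{h,g\}}-\frac1s\bigl(p_{h_\eta}p_{g_\xi}-p_{h_\xi}p_{g_\eta}\bigr).
\end{equation}
Under $\pi_k$ it becomes the leading term of $\ep^{-1}[\;,\,]_\circ$, because
$\{\eta_i,\xi_j\}=\delta_{ij}-1/k$.

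For integer rank, the analogue of the next lemma is known \cite{ES}. We need it for every
$s\ne0$, in particular for negative $s$.

\begin{lem}\label{span}
For $d>0$, the $\C[s^{\pm1}]$-module $\Lambda_d[s^{\pm1}]$ is spanned by brackets
$\{p_{ab},u\}$ with $u\in\Lambda$.
\end{lem}
\begin{prf}
By Nakayama's lemma we may fix $s\in\C\setminus\{0\}$. Let $\tau$ be a linear form on
$\Lambda_d$ that kills the brackets, extended by zero to the other degrees. We show that
$\tau=0$.

For a function $\ell(x,z)$ put $\ell_{ab}=\p_x^a\p_z^b\ell$ and
$p[\ell]=\sum_{a,b\ge0}\ell_{ab}\,p_{ab}/(a!\,b!)$. Then $\tau(e^{p[\ell]})=e^{s\ell}W$,
where $W$ is a polynomial without constant term in the $\ell_{ab}$ with $a+b\ge2$. Its
coefficients are nonzero multiples of the values of $\tau$ on monomials. Under the
variation $\delta\ell=\{h,\ell\}$, formula \eqref{pb} gives
\[
\delta e^{p[\ell]}=\{p[h],e^{p[\ell]}\}
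+\frac1s\bigl(\p_zp[h]\,\p_xe^{p[\ell]}-\p_xp[h]\,\p_ze^{p[\ell]}\bigr).
\]
So $e^{s\ell}W$ changes by a divergence, for every $h(x,z)$. Its variational derivative is
$e^{s\ell}V$, where
\[
V=sW+\sum_{a,b}(-\p_x-s\ell_{10})^a(-\p_z-s\ell_{01})^b\frac{\p W}{\p\ell_{ab}} .
\]
We conclude that $\{\ell,V\}=0$.

This forces $V$ to be constant. Otherwise let $n\ge1$ be the highest order of a derivative
occurring in $V$. The terms of $\{\ell,V\}$ containing derivatives of order $n+1$ vanish
only if
\[
(\ell_{01}\xi-\ell_{10}\eta)\sum_{a+b=n}\frac{\p V}{\p\ell_{ab}}\,\xi^a\eta^b=0,
\]
which is impossible.

If $W\ne0$, let $n\ge2$ be the highest order occurring in $W$. The part of $V$ of degree
$n$ in $\ell_{10},\ell_{01}$ is
$(-s)^n\sum_{a+b=n}\ell_{10}^a\ell_{01}^b\,\p W/\p\ell_{ab}$. It is nonzero, a
contradiction. Hence $W=0$ and $\tau=0$.
\end{prf}

\begin{lem}\label{trace}
There is a unique linear map $\tau_s:\Lambda\to\C[s^{\pm1},\nu,\ep]$ with $\tau_s(1)=1$
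such that, for each integer $k\ge1$, $\tau_k$ descends to a trace on $\mathsf B_k$. It is
homogeneous when $\ep$ is given degree $2$.
\end{lem}
\begin{prf}
We first recall why the structure constants depend on $k$ in a controlled way
(cf.\ \cite{EKR}). Consider the sums, over pairwise distinct values of the indices, of a
word in $x_i,y_i,s_{ij}$, multiplied by $e$. A product of two such sums is a combination of
such sums. Use \eqref{rel} to put each word in the order $x,y,s$. The sum in $[y_i,x_i]$
splits into the indices already present and one new index. The result is a combination of
sums of monomials over distinct indices, with coefficients in $\mathbb Z[\nu,\ep]$ that do
not depend on $k$. These sums are universal polynomials in the power sums, including
$\sum_i1=k$. Finally, $\pi_kp_{ab}$ is a polynomial in the power sums and $1/k$, and an
element of $\mathsf B_k$ is determined by its restriction to $\bar x=\bar z=0$.

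So for homogeneous $u\in\Lambda$ there is a homogeneous element
$B_{ab}(u)=\{p_{ab},u\}+O(\ep)$ of $\Lambda[s^{\pm1},\nu,\ep]$ such that
\[
\pi_kB_{ab}(u)=\ep^{-1}[\pi_kp_{ab},\pi_ku]_\circ\qquad\text{for all }k.
\]
By Lemma~\ref{span} and induction on the degree, every monomial $u$ is a
$\C[s^{\pm1},\nu,\ep]$-linear combination of such elements plus a scalar. Choose such an
expression and call the scalar $\tau_s(u)$. For any $k$ and $\nu$, a trace on $\mathsf B_k$
with value $1$ on the unit must send $\pi_ku$ to $\tau_k(u)$.

For $k=1$ such a trace obviously exists. For $k\ge2$, the result of \cite{BEG} provides one
for infinitely many $\nu$. The conditions that $\tau_k$ kill $\ker\pi_k$ and all
commutators are homogeneous, and polynomial in $\nu$. Hence they hold identically.
Uniqueness follows because a Laurent polynomial in $s$ is determined by its values at the
positive integers.
\end{prf}

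For a symmetric holomorphic function $U$, expand in $\xi,\eta$ and put
\[
(\tr_kU)(x,z)=\tau_k\bigl(U(x+\xi,z+\eta)\bigr).
\]
This converges $\ep$-adically. Write $U=\sum U_u\,u$ and $V=\sum V_v\,v$, where $u,v$ run
over a homogeneous basis of $\mathsf B_k$. Then
\begin{equation}\label{comm}
\tr_k[U,V]_\circ=\sum_{u,v}\tau_k(u\circ v)\,[U_u,V_v]_\star ,
\end{equation}
with $\ep/k$ in the $\star$-product. The right hand side is a divergence in $(x,z)$. It is
a total $z$-derivative if $V$ does not depend on the $z_i$.

\subsection{Quantum powers of the Lax operator}

\begin{dfn}\rm
Let $s\ne0$, and let $\ell=\log L$ at a point where $L\ne0$. The \emph{quantum $s$-th
power} of $L$ is
\begin{equation}\label{Q}
Q_s=L^s\,\tau_s\Bigl(\exp\sum_{a+b\ge2}\frac{\ell_{ab}}{a!\,b!}\,p_{ab}\Bigr).
\end{equation}
Its value at $x=0$ and a fixed $z$ is an observable, denoted by $Q_s(z)$.
\end{dfn}

For a positive integer $k$ we have $Q_k=\tr_kL^{\otimes k}$. Call a series in $\ep$
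\emph{of type $s$} if each coefficient is $L^s$ times a polynomial in $s^{\pm1}$, $\nu$ and
the $\ell_{ab}$ with $a+b\ge1$. Clearly $Q_s$ is of type $s$. So is $G_\chi Q_s$: the
coefficients of $Q_s^{(r)}$ are $L^{s-r}$ times such polynomials, and the Taylor
coefficients of $\gamma_rL^{\otimes r}$ are $L^r$ times such polynomials.

The recursion $L^{\star(k+1)}=L^{\star k}\star L$ shows that $L^{\star k}$ is the value at
$s=k$ of a series $L^{\star s}$ of type $s$, polynomial in $s$. By interpolation,
$L^{\star s}\star L^{\star s'}=L^{\star(s+s')}$. In particular
\begin{equation}\label{powers}
L_0^{\star(-n/m)}=P^{\star n},\qquad L_\al^{\star(-n)}=\hat P_\al^{\star n},
\end{equation}
where we take the branch $L_0^{-n/m}=z^n+\cdots$.

\begin{lem}\label{props}
For every $s\ne0$, $G_\chi Q_s$ is a total $z$-derivative, and $Q_s|_{\nu=0}-L^{\star s}$
is a divergence. The primitives can be chosen of type $s$.
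\end{lem}
\begin{prf}
Let $R$ be of type $s$. Vary $\ell$ by a function $\psi(z)$ and integrate by parts in $z$.
This gives $\delta R=\psi E+\p_z(\cdots)$, with $E$ of type $s$. For $\psi=1$ we get
$sR=E+\p_zS$, with $S$ of type $s$. If $R$ is a total $z$-derivative for all positive
integers $s$, then $E$ vanishes for these $s$, and hence identically. The same argument
with $\psi(x,z)$ applies to divergences. So we may assume that $s=k$ is a positive integer.

Then $G_\chi Q_k=\ep^{-1}\tr_k[L^{\otimes k},\sum_i\chi(x_i)]_\circ$, and the first
assertion follows from \eqref{comm}.

Now let $\nu=0$ and $R=Q_k-L^{\star k}$, so that $R=O(\ep)$. Under
$\delta L=\ep^{-1}[h,L]_\star$ both terms of $R$ change by divergences, the first one by
\eqref{comm}. Suppose that the variational derivative of $R$ with respect to $\ell$ has a
nonzero leading term $\ep^re^{k\ell}V$. Then $\{\ell,V\}=0$, so $V$ is constant, as in
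Lemma~\ref{span}. But each monomial of $V$ contains $2r>0$ derivatives. Hence the
variational derivative vanishes, and $kR$ is a divergence.
\end{prf}

\begin{prp}\label{key}
For $s,s'\ne0$ and $z\ne w$,
\[
Q_s(z)_{(0)}Q_{s'}(w)=\p S_1+\p_zS_2+\p_wS_3 .
\]
At each order in $\ep$, each $S_i$ is $L(z)^sL(w)^{s'}$ times a polynomial in $\nu$,
$(z-w)^{-1}$ and the derivatives of $\log L$ at $z$ and at $w$.
\end{prp}
\begin{prf}
Denote the left hand side by $R_{s,s'}$. The operator $\theta_{r,r'}$ only differentiates
and permutes the $z_i$. So near $(z,\dots,z,w,\dots,w)$, each term of
$\theta_{r,r'}L^{\otimes(r+r')}$ has $r$ factors evaluated near $z$ and $r'$ factors
evaluated near $w$. Hence $R_{s,s'}$ has the form stated for the $S_i$, with coefficients
that are Laurent polynomials in $s$ and $s'$. The assertion is therefore an algebraic
identity, and we are free to choose $\Sigma$. We take $\Sigma=\Sigma_1\sqcup\Sigma_2$, two
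disjoint annuli centred at $0$, with a concentric circle in each.

\emph{Step 1: positive integers $s=k$ and $s'=l$.} Let $\mathcal F$ be the space of
symmetric holomorphic functions on $(\C\times\Sigma)^{k+l}$ that are invariant under the
simultaneous shift $x_i\mapsto x_i+1$. The product $\circ$ preserves
$\mathcal F[\nu][[\ep]]$. Define
\[
\Phi(U)=\int_0^1\od x\oint\od z\oint\od w\;
\Res_{x'=x}\,(\tr_k\otimes\tr_l)(\Theta_{k,l}U)(x',z;x,w),
\]
where $z$ and $w$ run over the circles in $\Sigma_1$ and $\Sigma_2$. By \eqref{poly},
$\Phi(L^{\otimes(k+l)})=\int\oint\oint R_{k,l}$ for periodic $L$.

By \eqref{circ} and \eqref{Theta}, $\Theta_{k,l}$ carries the product $\circ$ to the tensor
product of the products of the two groups. By \eqref{comm}, applied to both groups, the
integrand of $\Phi([U,V]_\circ)$ is a divergence in $(x',z,x,w)$. So $\Phi$ vanishes on
commutators.

Suppose that $\Phi\ne0$, and let $\Phi_0$ be its lowest nonzero coefficient in $\ep$. Let
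$h(z)$ equal $z$ on $\Sigma_1$ and $0$ on $\Sigma_2$. Then
\[
\Bigl[\sum_ih(z_i),V\Bigr]_\circ=\ep\,DV+O(\ep^2),\qquad D=\sum_ih'(z_i)\,\p_{x_i},
\]
so $\Phi_0(DV)=0$ for all $V\in\mathcal F$.

Now $\Phi_0(U)$ depends only on the components where exactly $k$ of the $z_i$ lie in
$\Sigma_1$. By symmetry, it depends only on the restriction of $U$ to
$\Sigma_1^k\times\Sigma_2^l$. There we use as coordinates the means $x',x$ of the two
groups and the relative positions within each group. In these coordinates $D=\p/\p x'$.
The function $V=\int_x^{x'}U$, with the integral taken in the first mean, is invariant
under $S_k\times S_l$ and under the simultaneous shift. Extend it by symmetry, and by zero
to the remaining components. Then $V\in\mathcal F$ and $\Phi_0(U)=\Phi_0(DV)=0$. This
contradiction shows that $\Phi=0$.

\emph{Step 2: arbitrary $s$ and $s'$.} Vary $\ell$ by $\psi_1(x,z)$ on $\Sigma_1$ and by
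$\psi_2(w)$ on $\Sigma_2$. Integration by parts gives
\begin{equation}\label{mixed}
\delta_1\delta_2R_{s,s'}=\psi_1\psi_2\,E_{s,s'}+\text{a divergence in }(x,z,w),
\end{equation}
where $E_{s,s'}$ has the same form as $R_{s,s'}$. Let $\psi_1$, and $\ell$ on each annulus,
be arbitrary Laurent polynomials in $e^{2\pi\sqrt{-1}x}$ and $z$. Let $\psi_2$ be an
arbitrary Laurent polynomial in $w$. Step~1 gives $\int\oint\oint\psi_1\psi_2E_{k,l}=0$, so
$E_{k,l}$ vanishes on the torus of integration. The finite jets of $\ell$ at $z$ and $w$
are arbitrary, so $E_{k,l}=0$ identically.

This holds for all $k,l\ge1$, and therefore $E_{s,s'}=0$. Now put $\psi_1=\psi_2=1$ in
\eqref{mixed}. The left hand side becomes $ss'R_{s,s'}$, and the proposition follows.
\end{prf}

\subsection{The quantum hierarchy}

\begin{thm}\label{main}
Let $m\ge1$ and $N\ge0$, and let $\cV\cong\cA[\nu][[\ep]]$ be the quantization of
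$\{\,,\}_2$ given by Proposition~\ref{reduced}. For $n\ge1$ and $1\le\al\le N$ put
\[
h_{0,n}=\frac mn\res_0Q_{-n/m},\qquad h_{\al,n}=\frac1n\res_\al Q_{-n}.
\]
Then, for all $0\le\al,\beta\le N$ and $n,n'\ge1$:
\begin{itemize}
\item[(1)] $h_{\al,n}\in\cV$, and $\int h_{\al,n}$ equals the Hamiltonian $H_{\al,n}$ of
\eqref{Hcl} at $\nu=0$;
\item[(2)] $\bigl[\int h_{\al,n},\int h_{\beta,n'}\bigr]=0$ in $\cV/\p\cV$;
\item[(3)] the operators $-(\nu\ep^2)^{-1}(h_{\al,n})_{(0)}$ are commuting derivations of
$\cV$, which reduce at $\nu=0$ to the flows \eqref{flows}.
\end{itemize}
\end{thm}
\begin{prf}
For the chosen exponents, $L^s$ and the $\ell_{ab}$ are Laurent series at the marked point
with coefficients in $\tA$. Hence $h_{\al,n}\in\tV$. Near a given $L\in\cM$ the residue is
an integral over a fixed circle close to the marked point, on which $L^s$ is single-valued.
This integral commutes with \eqref{ope} and with $G_\chi$. So (1) follows from
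Lemma~\ref{props} and \eqref{powers}.

For (2), choose the two circles disjoint, with different radii when $\al=\beta$. By
Proposition~\ref{key}, $(h_{\al,n})_{(0)}h_{\beta,n'}$ is a constant multiple of
$\p\oint\oint S_1$. The double integral is an iterated residue of a Laurent series, so it
lies in $\tV$. Thus the product lies in $\cV\cap\p\tV$, which is $\p\cV$ by
Proposition~\ref{reduced}.

The coefficient of $\ep^1$ in \eqref{ope} is linear in $\nu$. So by \eqref{limit} every
product $g_{(0)}f$ is divisible by $\nu\ep^2$. In a vertex algebra the zero modes are
derivations, $[g_{(0)},f_{(0)}]=(g_{(0)}f)_{(0)}$, and $(\p g)_{(0)}=0$. Hence (3) follows
from (1), (2) and \eqref{limit}.
\end{prf}

\begin{cor}
For every $\lambda\in\C$, the structure $\cP_2-\lambda\cP_1$ has a quantization in which
all the Hamiltonians \eqref{Hcl} deform to commuting local functionals.
\end{cor}
\begin{prf}
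Consider the shift $A\mapsto A-\lambda$. When $m=1$, follow it by the translation of $z$
that restores the constraint. This is an automorphism of $\cA[[\ep]]$ identifying
$\cP_2-\lambda\cP_1$ with $\cP_2$. By the binomial formula it sends $H_{\al,n}$ to itself
plus a linear combination of $\int1$ and the $H_{\al,n'}$ with $n'<n$. Transport
Theorem~\ref{main} by this automorphism and invert the triangular relation.
\end{prf}

\begin{exa}\rm
In $\mathsf B_k$ one has
$[p_{02},p_{20}]_\circ=4\ep\,p_{11}+2\ep^2(k-1)(1+\nu k)$. The commutators with $p_{11}$
give $\tau_s(p_{20})=\tau_s(p_{02})=0$. Hence
\[
Q_s=L^s\Bigl(1-\frac\ep2(s-1)(1+\nu s)\,\p_x\p_z\log L+O(\ep^2)\Bigr).
\]
Take $N=1$ and $s=-1$. The first Hamiltonian at the finite marked point, classically
$\int\rho\,\od x$, becomes
\[
\int h_{1,1}=\int\Bigl(\rho-\nu\ep\Bigl(3\hat u_1\vp_x
-\frac{\hat u_0^2\,\vp_x}{\rho}+\frac{\hat u_0\,\rho_x}{\rho}\Bigr)+O(\nu\ep^2)\Bigr)\od x .
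\]
Each higher order is obtained by finite linear algebra, as in the proof of
Lemma~\ref{trace}.
\end{exa}

\section{Concluding remarks}

We have shown that the Hamiltonian system of \cite{WZ}, and its version with several finite
marked points, has a quantization in which all the Hamiltonians are residues of the single
expression \eqref{Q}. The series in $\ep$ are formal. The quantum corrections involve
$\rho_\al^{-1}$, so the condition $\rho\ne0$ of \cite{WZ} is used in an essential way.

Three questions are not settled here. The first is the quantization of $\cP_1$ alone. It
would require a limit $\lambda\to\infty$ with $\nu\lambda$ fixed, and we have not shown
that this limit exists. The second is the quantization of structures attached to
$(P^m,\hat P^n)$ with $n\ge2$. The third is the spectrum of the quantum Hamiltonians in
modules over $\cV$.

\end{document}
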